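\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Ared}{\mathcal{A}_{\mathrm{red}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Associated primes and integral closure]{A short proof of Rangachev's theorem on associated primes and integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Abar$ be the integral closure of a Noetherian ring $\A$ in a finitely generated extension ring $\B$. A theorem of Rangachev bounds the heights of the associated primes of $\B/\Abar$ and shows that they are finite in number. We give a short proof, under weaker hypotheses, by applying Krull's principal ideal theorem to the ring $\A[1/b]$. We use neither the Mori--Nagata theorem nor the finiteness of normalization over complete local rings.
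\end{abstract}
\subjclass[2010]{13B22, 13C15}
\keywords{Integral closure of rings, associated primes, principal ideal theorem}

\maketitle

\section{Introduction}

Throughout, $\A\subset\B$ is an extension of commutative rings with identity, and $\Abar$ is the ring of elements of $\B$ that are integral over $\A$. Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Let $\A$ be Noetherian.
\begin{enumerate}
\item[\rm(i)] Assume that every minimal prime of $\B$ lies over a prime of $\A$ of height at most one. Then every $\q\in\Ass_{\Abar}(\B/\Abar)$ has height at most one, and $\Abar_{\q}$ is a DVR provided that $\B$ is reduced and $\q$ lies in no minimal prime of $\B$. Moreover, every $\p\in\Ass_{\A}(\B/\Abar)$ is the contraction of a prime of $\Abar$ of height at most one.
\vspace{.1cm}
\item[\rm(ii)] Assume that $\B$ is finitely generated over $\A$ and that every minimal prime of $\B$ lies over a minimal prime of $\A$. Then for some $f\in\A$ outside the minimal primes of $\A$,
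\begin{equation}\label{inclusion}
\Ass_{\A}(\B/\Abar)\subseteq\Ass_{\A}(\B_f/\A_f)\cup\Ass_{\A}(\Ared/f\Ared).
\end{equation}
Both $\Ass_{\A}(\B/\Abar)$ and $\Ass_{\Abar}(\B/\Abar)$ are finite sets.
\vspace{.1cm}
\item[\rm(iii)] Assume that $\A$ is locally equidimensional and universally catenary, and that every minimal prime of $\B$ lies over a minimal prime of $\A$. Then every $\p\in\Ass_{\A}(\B/\Abar)$ has height at most one.
\end{enumerate}
\end{theorem}

This is Rangachev's \cite[Thm.\ 1.1]{Ran19} with two hypotheses removed. He assumes in all three parts that $\B$ is finitely generated, and he assumes in (ii) that $\A$ and $\Abar$ agree at the minimal primes of $\A$. For domains he later proved the finiteness statement without the second assumption \cite[Prp.\ 2.2]{Ran23}. Part (iii) contains McAdam's theorem on asymptotic primes and analytic spread \cite{McAdam} and the integrality criterion of Simis, Ulrich and Vasconcelos \cite[Thm.\ 4.1]{SUV}.

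Two proofs appear in \cite{Ran19}. The first passes to a reduced complete local ring, over which the integral closure is module-finite, and then descends. Its part (ii) also needs the finiteness of $\Ass_{\A}(\B/\A)$ and a conductor argument in an auxiliary finite extension. The second proof, due to the referee, covers (i) and the inclusion in (ii). It rests on the Mori--Nagata theorem and on results of Ratliff \cite{Ratliff}. Both proofs deal with the fact that $\Abar$ need not be Noetherian by appealing to a structure theorem for integral closures.

We need no such theorem. Suppose a prime $\p$ is the annihilator of the class of $b$ in $\B/\Abar$, and put $t=1/b$. The identity $x=t\cdot(xb)$ for $x\in\p$ shows that $(\p,t)$ is a minimal prime of $t$ in the Noetherian ring $\A[t]$. So $(\p,t)$ has height at most one. Lifted to $\Abar[t]$, this bound gives (i). Lifted to the polynomial ring $\A[T]$, it gives a saturated chain of length at most two from a minimal prime to $(\p,T)$. Such a chain bounds the depth, which gives (ii), and in the catenary case it bounds the dimension, which gives (iii).

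The ingredients are classical, and our contribution is the way they are combined. Prp.\ \ref{relations} is a form of Seidenberg's $u,u^{-1}$ lemma (\cite[Thm.\ 6]{Seidenberg}, \cite[Thm.\ 67]{Kaplansky}). Applying the principal ideal theorem to $1/b$ is a familiar device; it is tried on the algebraic Hartogs lemma in \cite{Blog}, for instance. Thorup \cite{Thorup} reproved the criterion of \cite{SUV} by projective geometry, and since $t=0$ is the section at infinity of a projective line, our proof of (iii) is in a similar spirit. The relation between chains of primes in integral extensions and in $\A[T]_{(\p,T)}$ was studied by Ratliff and McAdam \cite{RM}. The depth bound in (ii) is a relative of Nagata's lemma that height one primes of the normalization contract to primes of grade one, which has an elementary proof due to McAdam (see \cite{Katz}). Finally, we count the primes of $\Abar$ over $\p$ by the standard argument with completions (cf.\ \cite[Prp.\ 4.8.2]{SH}). This is the only place where a completion occurs.

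\section{Proofs}

As in \cite{Ran19}, a prime is \emph{associated} to a module if it is the annihilator of an element. Apart from the basic properties of localization, depth and associated primes, we use the following textbook facts. The last three are needed only for part (ii).

\begin{enumerate}
\item[(F1)] For any rings $D\subset E$, each minimal prime of $D$ is the contraction of a minimal prime of $E$. (Localize $E$ at the given prime, and take a minimal prime of the resulting nonzero ring.)
\item[(F2)] If $D\subset E$ is integral, then lying over and incomparability hold \cite[Thm.\ 9.3]{Mat}. In particular, $\hgt(Q)\le\hgt(Q\cap D)$ for each prime $Q$ of $E$.
\item[(F3)] In a Noetherian ring, a prime minimal over a principal ideal has height at most one \cite[Thm.\ 13.5]{Mat}.
\item[(F4)] If $M$ is a finite module over a Noetherian local ring $S$ and $P\in\Ass_S(M)$, then $\depth M\le\dim S/P$ \cite[Thm.\ 17.2]{Mat}.
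\item[(F5)] If $D\subset E$ are domains, not necessarily Noetherian, and $E$ is finitely generated over $D$, then there is a nonzero $u\in D$ such that every prime of $D$ not containing $u$ is contracted from $E$ \cite[Prp.\ 5.23]{AM}.
\item[(F6)] The completion $\widehat{D}$ of a Noetherian local ring $D$ is Noetherian and flat over $D$. If $E$ is a module-finite $D$-algebra, then $E\otimes_D\widehat{D}$ is a product of local rings, one for each maximal ideal of $E$ \cite[Sct.\ 8]{Mat}.
\end{enumerate}

The proof of Thm.\ \ref{main} rests on two propositions, which share the following notation. For $b\in\B$ put
$$J:=\{c\in\Abar : cb\in\Abar\},\qquad t:=1/b\in\B_b .$$
Thus $J$ is the annihilator in $\Abar$ of the class of $b$ in $\B/\Abar$, and $bJ$ is also an ideal of $\Abar$. Let $\A[t]\subset\Abar[t]$ be the images of the polynomial rings $\A[T]\subset\Abar[T]$ under the map to $\B_b$ that sends $T$ to $t$. We allow $b$ to be a zero divisor; contraction always means inverse image.

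\begin{proposition}\label{relations}
The kernel of $\Abar[T]\to\Abar[t]$ is contained both in $(J,T)$ and in $(J+bJ)\Abar[T]$.
\end{proposition}

\begin{proof}
Let $c_0+c_1T+\cdots+c_nT^n$ be in the kernel. Then $c_0b^n+\cdots+c_n$ is killed by a power of $b$. After appending zero coefficients we may assume that
$$c_0b^n+c_1b^{n-1}+\cdots+c_n=0\quad\text{in }\B.$$
We show by induction on $n$ that such a relation forces $c_0\in J$ and $c_i\in J+bJ$ for all $i$. The case $n=0$ is clear. If $n\ge1$, then multiplying by $c_0^{n-1}$ shows that $c_0b$ is integral over $\Abar$. So $c_0b\in\Abar$, that is, $c_0\in J$. Hence
$$(c_0b+c_1)b^{n-1}+c_2b^{n-2}+\cdots+c_n=0$$
is a shorter relation over $\Abar$. By induction its coefficients lie in $J+bJ$. Since $c_0b\in bJ$, so does $c_1$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $\A$ is Noetherian and that $\p:=J\cap\A$ is prime. Then some prime $\q$ of $\Abar$ contains $J$ and lies over $\p$. For each such $\q$, one of the following holds:
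\begin{enumerate}
\item[\rm(a)] $\q$ is the contraction of a minimal prime of $\B$;
\item[\rm(b)] $\hgt(\q)\le1$, and $zb\notin\q$ for some $z\in J$.
\end{enumerate}
If, in addition, every minimal prime of $\B$ lies over a minimal prime of $\A$, then the local ring $S:=\Ared[T]_{(\p,T)}$ has a prime $K$ with
\begin{equation}\label{chain}
\hgt(K)\le1\qquad\text{and}\qquad\dim S/K\le1.
\end{equation}
\end{proposition}

\begin{proof}
The prime $\q$ exists by lying over for $\A/\p\subset\Abar/J$. By Prp.\ \ref{relations}, the prime $(\q,T)$ contains the kernel of $\Abar[T]\to\Abar[t]$. So its image $Q=(\q,t)$ is a prime of $\Abar[t]$. The prime $P:=Q\cap\A[t]$ has inverse image $(\p,T)$ in $\A[T]$, so $P=(\p,t)$.

Any prime of $\A[t]$ containing $t$ lifts to the integral extension $\Abar[t]$. The lift contains $x=t\cdot(xb)$ for every $x\in\p$, so the original prime contains $P$. Thus $P$ is minimal over $t\A[t]$, and (F2) and (F3) give
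\begin{equation}\label{height}
\hgt(Q)\le\hgt(P)\le1.
\end{equation}

Suppose $bJ\subset\q$. Then $\Abar[t]/\q\Abar[t]=(\Abar/\q)[T]$ by Prp.\ \ref{relations}. So $\q\Abar[t]$ is a prime that lies over $\q$ and is strictly contained in $Q$. By \eqref{height} it is minimal. By (F1) it is contracted from a minimal prime of $\B_b$, and (a) follows.

Otherwise $s:=zb\notin\q$ for some $z\in J$. Invert the elements of $\Abar\setminus\q$. Then $b$ becomes a unit, and $t=z/s\in\q\Abar_\q$. So $\Abar[t]$ becomes $\Abar_\q$, and $Q$ becomes its maximal ideal. Hence $\hgt(\q)=\hgt(Q)\le1$, which is (b).

For the last assertion, choose a minimal prime of $\A[t]$ inside $P$, and let $K_0\subset(\p,T)$ be its inverse image in $\A[T]$. Then $\hgt((\p,T)/K_0)\le1$ by \eqref{height}. By (F1), the prime $\p_0:=K_0\cap\A$ is contracted from a minimal prime of $\B$, so it is minimal in $\A$. Hence $\hgt(K_0)\le\dim\A_{\p_0}[T]=1$. Take $K:=K_0S$.
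\end{proof}

\vspace{.2cm}
\begin{center}
{\it Proof of Theorem \ref{main}}
\end{center}
\vspace{.2cm}

Each $\p\in\Ass_\A(\B/\Abar)$ has the form $J\cap\A$ for some $b$. Each $\q\in\Ass_{\Abar}(\B/\Abar)$ has the form $J$ for some $b$, and then $\p:=\q\cap\A$ belongs to $\Ass_\A(\B/\Abar)$. So Prp.\ \ref{key} applies in both situations, and we keep its notation.

\smallskip
\emph{Part} (i). In case (a) we have $\hgt(\q)\le\hgt(\p)\le1$ by (F2) and the hypothesis. In case (b) we have $\hgt(\q)\le1$ as well. This proves both assertions about heights.

Now suppose that $\q=J$, that $\B$ is reduced, and that $\q$ lies in no minimal prime of $\B$. Then (b) holds; put $s:=zb$ and $V:=\Abar_\q$. For $y\in\q$ we have $sy=z\cdot(yb)\in z\Abar$, so $z$ generates the maximal ideal of $V$. Also, $z$ is regular in $V$, because it is a unit in $\B_\q\supset V$. Put $N:=\bigcap_n z^nV$. The elements outside $N$ are exactly the products of a unit and a power of $z$. Hence $N$ is a nonmaximal prime, and it contains every nonmaximal prime. As $\dim V\le1$, it is the only minimal prime of $V$. As $V$ is reduced, $N=0$. Thus $V$ is a DVR.

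\smallskip
\emph{Part} (iii). Let $K\subset S$ be as in \eqref{chain}. It contains $\p_0S$ for some minimal prime $\p_0\subset\p$ of $\A$. Since $\A_\p$ is equidimensional and $S$ is catenary,
$$\hgt(\p)+1=\dim S/\p_0S=\hgt(K/\p_0S)+\dim S/K\le2.$$

\smallskip
\emph{Part} (ii). We first choose $f$ so that \emph{every prime of $\Abar$ not containing $f$ is contracted from $\B$}. Let $\mathfrak{P}_1,\dots,\mathfrak{P}_m$ be the minimal primes of $\B$, and let $\q_i$ and $\p_i$ be their contractions to $\Abar$ and $\A$. By (F5) there is $u_i\in\Abar\setminus\q_i$ such that every prime containing $\q_i$ but not $u_i$ is contracted from $\B$. In the domain $\Abar/\q_i$, the element $u_i$ has a nonzero multiple in $\A/\p_i$, namely the constant term of an integral equation of least degree. So we may take $u_i\in\A\setminus\p_i$. No minimal prime of $\A$ contains $\p_i+u_i\A$. By prime avoidance, choose $f\in\bigcap_i(\p_i+u_i\A)$ outside the minimal primes of $\A$. A prime of $\Abar$ not containing $f$ contains some $\q_i$ by (F1). It then fails to contain $u_i$, so it is contracted from $\B$, as required.

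Let $\p\in\Ass_\A(\B/\Abar)$, and suppose $f\notin\p$. Then $\q$ is contracted from $\B$, so $bJ\subset\q\B\cap\Abar=\q$. This rules out (b). Hence (a) holds, and $\p$ is a minimal prime of $\A$. The module $(\B_f/\A_f)_\p$ maps onto $(\B/\Abar)_\p\ne0$. So $\p$ is minimal in the support of $\B_f/\A_f$, and therefore $\p\in\Ass_\A(\B_f/\A_f)$.

Suppose instead that $f\in\p$. Let $K\subset S$ be as in \eqref{chain}, and let $\mathbf{x}$ be a maximal regular sequence in $K$. Its length $r$ is at most $\hgt(K)\le1$. By maximality, $K$ lies in an associated prime of $S/\mathbf{x}S$. So (F4) gives
$$\depth S=r+\depth S/\mathbf{x}S\le r+\dim S/K\le2.$$
Since $T$ is regular in $S$ and $S/TS=(\Ared)_\p$, we get $\depth(\Ared)_\p\le1$. As $f\in\p$ is regular in $\Ared$, it follows that $\p\in\Ass_\A(\Ared/f\Ared)$.

This proves \eqref{inclusion}. It also shows that each member of $\Ass_\A(\B/\Abar)$ is either a minimal prime of $\A$ or an associated prime of $\Ared/f\Ared$. So $\Ass_\A(\B/\Abar)$ is finite.

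To see that $\Ass_{\Abar}(\B/\Abar)$ is finite, it now suffices to show that only finitely many primes of $\Abar$ lie over a given prime $\p$ of $\A$. Let $R$ be the completion of $\A_\p$. Given $n$ distinct primes of $\Abar$ over $\p$, adjoin finitely many elements of $\Abar$ to $\A$ to get a ring $\A'$ in which their contractions are distinct. By (F6), the ring $\A'\otimes_\A R$ is a product of at least $n$ local rings, and it embeds in the Noetherian ring $\B\otimes_\A R$. So by (F1), $n$ is at most the number of minimal primes of $\B\otimes_\A R$.
\qed

\vspace{.3cm}

The proof in \cite{Ran19} obtains \eqref{inclusion} for an element $f$ outside the minimal primes of $\A$ with $\A_f=\Abar_f$, and that choice is used there for Rees algebras. Our argument covers any such $f$ too. The case $f\in\p$ used only that $f$ avoids the minimal primes, and if $f\notin\p$, then $\p$ is associated to $\B_f/\Abar_f=\B_f/\A_f$.

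We close by noting that the finiteness statement needs no hypothesis on minimal primes.

\begin{corollary}
If $\A$ is Noetherian and $\B$ is finitely generated over $\A$, then $\Ass_\A(\B/\Abar)$ and $\Ass_{\Abar}(\B/\Abar)$ are finite.
\end{corollary}

\begin{proof}
Let $\mathfrak{P}_i$ and $\p_i$ be as above, and let $\mathcal{C}_i$ be the integral closure of $\A/\p_i$ in $\B_i:=\B/\mathfrak{P}_i$. Suppose $b\in\B$ maps into every $\mathcal{C}_i$. Then there are monic polynomials $g_i$ over $\A$ with $g_i(b)\in\mathfrak{P}_i$. Their product has a nilpotent value at $b$, so $b\in\Abar$. Thus $\B/\Abar$ embeds in $\bigoplus_i\B_i/\mathcal{C}_i$, and $\Ass_\A(\B/\Abar)$ is finite by Thm.\ \ref{main} (ii) applied to the domains $\A/\p_i\subset\B_i$. The last paragraph of the proof of Thm.\ \ref{main} used no hypothesis on minimal primes, so $\Ass_{\Abar}(\B/\Abar)$ is finite as well.
\end{proof}

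\end{document}
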